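\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{problem}{Problem}
\newcommand{\mf}{\mathfrak}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tN}{\tilde N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Symmetries of minimal orbits]{Symmetries of minimal orbits in \\ hyperpolar actions on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

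\begin{abstract}
For every compact simple Lie group $G$ we determine which orbits of a hyperpolar $P(G,H)$-action are austere, weakly reflective or arid. For such groups this solves a classification problem posed by Morimoto. We also solve the corresponding problem for Hermann actions on simply connected irreducible symmetric spaces of compact type. In particular every austere orbit of such a Hermann action is weakly reflective. The main step is to show that the symmetries of the orbit space which come from isometries are exactly those preserving the affine root system and its multiplicities.
\end{abstract}

\maketitle

\section*{Introduction}

We consider three symmetry conditions which force a submanifold $N$ of a Riemannian manifold to be minimal. It is \emph{austere} (Harvey and Lawson \cite{HL82}) if the spectrum of each shape operator, counted with multiplicities, is symmetric about $0$. It is \emph{weakly reflective} (Ikawa, Sakai and Tasaki \cite{IST09}) if each normal vector $\xi$ is sent to $-\xi$ by an ambient isometry which preserves $N$ and fixes the foot point of $\xi$. It is \emph{arid} (Taketomi \cite{Tak18}) if each nonzero normal vector is moved by such an isometry. The second condition implies the other two. Austere orbits need not be weakly reflective, even for $s$-representations (\cite{IST09}).

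Morimoto \cite{Mor19,Mor20} carried these conditions over to proper Fredholm (PF) submanifolds of Hilbert spaces. His examples are orbits of the path groups $P(G,H)$, which act on $V_{\mf g}=L^2([0,1],\mf g)$ by gauge transformations. They are inverse images of finite dimensional orbits under the parallel transport maps $\Phi:V_{\mf g}\to G$ and $\Phi_K:V_{\mf g}\to G/K$. In \cite[Section 6]{Mor20} he asked:
\begin{enumerate}
\item[] \emph{Which orbits of a hyperpolar $P(G,H)$-action are minimal, and which of the above symmetries does each of them have?}
\end{enumerate}
He singled out weak reflectivity as the difficult part, since a negative answer for one orbit requires control of all ambient isometries.

For Hermann actions the pointwise conditions are well understood. The minimal orbits were found in \cite{HTST00,Ika11,Ohn21}. Austere orbits were classified in \cite{Ika11} for commuting involutions and further studied in \cite{Ohn21,KM22}. Their inverse images were studied in \cite{Mor21,Mor22}, where it is shown under mild hypotheses that austerity passes to the inverse image and that the converse fails. For weak reflectivity and aridity there are sufficient conditions due to Ohno \cite{Ohn16,Ohn21} and Taketomi \cite{Tak18}, and both properties pass to the inverse image (\cite{Mor19,Mor20}). As far as we know, neither class of orbits has been classified, in $G/K$ or in $V_{\mf g}$.

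In this paper we answer Morimoto's question for every compact simple group $G$, and we classify the same types of orbits for Hermann actions. Let $N$ be an orbit of a Hermann action on a simply connected irreducible symmetric space $G/K$ of compact type. The two involutions need not commute. The orbit space is a Euclidean simplex $C$. Let $\Omega$ be the group of symmetries of $C$ which preserve the affine roots and their multiplicities. Theorems \ref{austere} and \ref{arid} show the following, and list the orbits explicitly:
\begin{enumerate}
\item[] \emph{$N$ is austere $\Leftrightarrow$ $N$ is weakly reflective $\Leftrightarrow$ $\Phi_K^{-1}(N)$ is weakly reflective.}
\item[] \emph{$N$ is arid $\Leftrightarrow$ $\Phi_K^{-1}(N)$ is arid $\Leftrightarrow$ $N$ lies over the barycenter of a set of vertices of $C$ on which a subgroup of $\Omega$ acts transitively.}
\end{enumerate}
By Kollross's classification \cite{Kol02} the remaining hyperpolar actions on simple groups have cohomogeneity one. They are treated in Theorem \ref{cohom1}.

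The key result is Theorem \ref{real}: a symmetry of $C$ is induced by an isometry if and only if it belongs to $\Omega$. Its existence part is an affine analogue of Solonenko's theorem \cite{Sol22} on automorphisms of restricted root systems. We construct the isometry on the simple root spaces of a loop algebra and extend it by Kac's method of local Lie algebras \cite{Kac68}. For the converse we recover the roots from covariant derivatives of curvature distributions, an idea of Gorodski and Heintze \cite{GH12}.

Section 1 introduces the affine root system. Section 2 recalls the principal curvatures and the minimal orbits. Section 3 proves the key result. Sections 4 and 5 classify the austere, weakly reflective and arid orbits. Section 6 deals with cohomogeneity one. Section 7 answers a second question of \cite{Mor20} and states what remains open.

\section{Hermann actions and their affine root systems}

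Let $G$ be a simply connected compact semisimple Lie group, with the metric given by a negative multiple of the Killing form. For a closed connected subgroup $H$ of $G\times G$ the connected group
\[
P(G,H)=\{g\in H^1([0,1],G)\mid (g(0),g(1))\in H\}
\]
acts isometrically on $V_{\mf g}$ by $g*u=gug^{-1}-g'g^{-1}$. Our assumptions on $G$ and $H$ amount to taking connected components of orbits. Write $\hat y$ for the constant path with value $y$. The parallel transport map satisfies $\Phi(\hat y)=\exp y$ and $\Phi(g*u)=g(0)\Phi(u)g(1)^{-1}$. The $P(G,H)$-orbits are the inverse images of the $H$-orbits in $G$ (\cite{Ter95}).

Let $\theta,\theta'$ be involutions of $G$ with fixed point groups $K,K'$ and eigenspace decompositions $\mf g=\mf k+\mf m=\mf k'+\mf m'$. Until Section 6 we assume that $G$ is simple, or that $G=L\times L$ with $L$ simple and $\theta$ exchanges the factors. The action of $K'$ on $M=G/K$ is a \emph{Hermann action}. Let $\mf a$ be a maximal abelian subspace of $\mf m\cap\mf m'$ and suppose $r=\dim\mf a\ge1$. Let $\Phi_K$ be the composition of $\Phi$ with $G\to M$. For $y\in\mf a$ set $\Exp y=(\exp y)K$ and
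\[
P=P(G,K'\times K),\qquad N_y=K'\cdot\Exp y,\qquad \tN_y=P*\hat y=\Phi_K^{-1}(N_y).
\]
This setting includes the $\sigma$-actions. Indeed, if $H\subset L\times L$ is the graph of an automorphism, then cutting paths at $t=1/2$ identifies the $P(L,H)$-action with the $P$-action for $K'=H$ (\cite{Mor22}).

For an affine function $\alpha$ on $\mf a$ with linear part $\dot\alpha$ we define
\[
\mf g_\alpha=\{X\in\mf g^\C\mid [y,X]=\I\dot\alpha(y)X\ (y\in\mf a),\ \ \theta\theta'X=e^{2\I\alpha(0)}X\}
\]
and $m(\alpha)=\dim_\C\mf g_\alpha$. Then $\mf g_{\alpha+\pi}=\mf g_\alpha$, and $\mf g^\C$ is the direct sum of the $\mf g_\alpha$ with $\alpha$ taken modulo $\pi$. The involution $\theta'_y=\theta'\circ e^{2\ad y}$ has fixed point group $\exp(-y)K'\exp y$, and
\begin{equation}\label{sigma}
\theta\theta'_y=e^{2\I\alpha(y)}\quad\text{on }\mf g_\alpha .
\end{equation}
A nonconstant $\alpha$ with $m(\alpha)>0$ is a \emph{root}, and its zero set is a \emph{root hyperplane}. Let $W$ be the group generated by the reflections in these hyperplanes. We use the following known facts (\cite{Ter89,Ter95,HPTT95,Ohn21,Mor21}).
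\begin{enumerate}
\item[(F1)] $W$ is an irreducible affine Weyl group, and $\tN_y=\tN_{y'}$ if and only if $y'\in Wy$. A closed alcove $C$ is a simplex isometric to the orbit space. Its interior points give the principal orbits, whose normal space is $\hat{\mf a}$.
\item[(F2)] Each $w\in W$ is induced on $\hat{\mf a}$ by an element of $P$, and hence on $\Exp\mf a$ by an element of $K'$.
\item[(F3)] The identity component of the isotropy group moves any normal vector of $\tN_y$ at $\hat y$ into $\hat{\mf a}$. The same holds for $N_y$ and $\Exp\mf a$.
\end{enumerate}

We now pass to a loop algebra (cf.\ \cite{HG12}). The real Lie algebra $\mf g^d=\mf k+\I\mf m$ is simple. Both $\theta$ and complex conjugation map $\mf g_\alpha$ to $\mf g_{-\alpha}$, so $\LL_\alpha=\mf g_\alpha\cap\mf g^d$ is a real form of $\mf g_\alpha$. The external direct sum
\[
\LL=\bigoplus_\alpha\LL_\alpha
\]
over \emph{all} affine functions is a graded Lie algebra. The identity maps $\LL_\alpha\to\LL_{\alpha+\pi}$ define an operator $Z$ which commutes with $\ad\LL$, and $\LL/(Z-1)\LL=\mf g^d$. The involution $\theta$ acts on $\LL$ with $\theta\LL_\alpha=\LL_{-\alpha}$ and $\theta Z\theta=Z^{-1}$. We make the $\LL_\alpha$ mutually orthogonal and put $(X,Y)=\langle X,\theta Y\rangle$ on each of them, where $\langle\,,\rangle$ is extended bilinearly. This inner product is positive definite and the adjoint of $\ad X$ is $-\ad\theta X$. We have $\LL_0=\mf z+\I\mf a$, where $\mf z$ is the centralizer of $\mf a$ in $\mf k\cap\mf k'$.

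If $\alpha$ is a root and $0\neq X\in\LL_\alpha$, then $\ad X$ is nilpotent and $X,\theta X$ generate a copy of $\mf{sl}(2,\R)$. Hence $m$ is $W$-invariant and $2\langle\dot\beta,\dot\alpha\rangle/|\dot\alpha|^2\in\Z$ for all roots $\beta$. In particular proportional linear parts of roots have ratio $\pm1$, $\pm2$ or $\pm1/2$.

Number the walls of $C$ by $I=\{0,\dots,r\}$ and let $v_i$ be the vertex opposite to the wall $i$. Let $\alpha_i$ be the root which vanishes on this wall, is positive at $v_i$ and is not twice a root. Set
\[
d_i=(|\dot\alpha_i|,\ m(\alpha_i),\ m(2\alpha_i)),\qquad m_i=m(\alpha_i)+m(2\alpha_i).
\]
We call $m_i$ the \emph{multiplicity} of the wall $i$ and of its $W$-conjugates. Let $\Omega$ be the group of isometries of $C$ whose permutation $i\mapsto i'$ of the walls satisfies $d_{i'}=d_i$. Then $W\Omega$ is the group of all isometries of $\mf a$ preserving the roots and the function $m$ on them.

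\begin{defi}
The action is \emph{unbalanced} if the Coxeter diagram of $W$ has type $\tilde C_r$ and its end nodes $0$ and $r$ satisfy $d_0\neq d_r$. Here $r\ge1$ and $\tilde C_1=\tilde A_1$. Otherwise the action is \emph{balanced}.
\end{defi}

Walls joined by a simple edge of the diagram are $W$-conjugate. A diagram automorphism moves each node along a chain of simple edges, except for the ends of $\tilde C_r$. Therefore $\Omega$ is the full automorphism group of the diagram in the balanced case, and is trivial in the unbalanced case.

\section{Principal curvatures}

For $X\in\LL_\alpha$ define paths
\[
\iota(X)(t)=e^{\I\alpha(0)(t-1)}X,\qquad k_X=2\operatorname{Re}\iota(X),\qquad e_X=2\operatorname{Im}\iota(X).
\]
The map $\iota$ is a homomorphism and $\iota(\theta X)$ is the complex conjugate of $\iota(X)$. Moreover
\begin{equation}\label{ends}
\iota(X)(0)\in\mf k'+\I\mf m',\qquad \iota(X)(1)\in\mf k+\I\mf m .
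\end{equation}
Thus $k_X$ lies in the Lie algebra of $P$. Its Killing field $u\mapsto[k_X,u]-k_X'$ has the value $\alpha(y)e_X$ at $\hat y$. For $\xi\in\mf a$ and $Y\in\LL_\beta$ we have
\begin{equation}\label{bracket}
[k_X,\hat\xi]=\dot\alpha(\xi)e_X,\qquad [k_X,e_Y]=e_{[X,Y]}+e_{[\theta X,Y]} .
\end{equation}
Put $E_\alpha=E_{-\alpha}=\{e_X\mid X\in\LL_\alpha\}$. Expansion in $\cos n\pi t$ and $\sin n\pi t$ shows that $V_{\mf g}$ is the orthogonal sum of these spaces, with $E_0=\hat{\mf a}$ and $\dim E_\alpha=m(\alpha)$ for $\alpha\ne0$. Those with $\alpha(y)\neq0$ span $T_{\hat y}\tN_y$. The $k_X$ with $\alpha(y)=0$ span the isotropy algebra. This gives part (i) of the following known result.

\begin{prop}[\cite{GT07,Ohn21,Mor21}]\label{pc}
Apart from additional zeros, the principal curvatures in the direction of $\xi\in\mf a$ are as follows, each root $\alpha$ contributing the multiplicity $m(\alpha)$.
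\begin{enumerate}
\item[(i)] For $\tN_y$ they are $-\dot\alpha(\xi)/\alpha(y)$, where $\alpha(y)\ne0$ and $\alpha$ is taken up to sign.
\item[(ii)] For $N_y$ they are $-\dot\alpha(\xi)\cot\alpha(y)$, where $\alpha(y)\notin\pi\Z$ and $\alpha$ is taken up to sign and modulo $\pi$.
\end{enumerate}
\end{prop}

The orbit $\tN_y$ is minimal in the regularized sense if and only if $N_y$ is minimal (\cite{KT93,HLO06}). On an open face of $C$ the mean curvature vector of $N_y$ is minus the gradient of $\sum m(\alpha)\log|\sin\alpha(y)|$, summed as in (ii). This function is strictly concave and tends to $-\infty$ at the boundary of the face. So the first half of Morimoto's question has a known answer:

\begin{cor}[cf.\ \cite{HTST00,Ika11,Ohn21}]
Each open face of $C$ contains exactly one minimal orbit, namely the maximum of the above function. There are $2^{r+1}-1$ minimal orbits.
\end{cor}

\section{Symmetries of the orbit space}

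In this section we prove the following theorem.

\begin{thm}\label{real}
\textup{(i)} For each $f\in W\Omega$ there are isometries $\varphi$ of $M$ and $\tilde\varphi$ of $V_{\mf g}$ such that for all $y\in\mf a$
\[
\varphi(\Exp y)=\Exp f(y),\quad \varphi(N_y)=N_{f(y)},\quad \tilde\varphi(\hat y)=\widehat{f(y)},\quad \tilde\varphi(\tN_y)=\tN_{f(y)} .
\]
\textup{(ii)} If an isometry $\psi$ of $V_{\mf g}$ preserves one $P$-orbit, then there is $f\in\Omega$ such that $\psi(\tN_y)=\tN_{f(y)}$ for all $y\in C$.
\end{thm}

We need four lemmas. Put $U_i=\LL_{\alpha_i}$. For $J\subset I$ let $\mf s_J$ be the subalgebra generated by the $U_i$ and $\theta U_i$ with $i\in J$. Suppose $J\neq I$ and let $y\in C$ lie exactly on the walls in $J$. Then $\bigoplus_{\alpha(y)=0}\LL_\alpha$ embeds in $\mf g^d$ as a $\theta$-stable, hence reductive, subalgebra, and $\mf s_J$ is the sum of its noncompact simple ideals. So $\mf s_J$ is semisimple with Cartan involution $\theta$, simple restricted roots $\alpha_i$ $(i\in J)$ and multiplicities $m$.

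\begin{lem}\label{gen}
\textup{(i)} $\LL=\mf s_I$, and $\mf z$ acts faithfully on $\bigoplus_iU_i$.

\textup{(ii)} If $X\in\LL_\alpha$ commutes with all $\theta U_i$, then $X=0$.
\end{lem}

\begin{proof}
Each root is $W$-conjugate to some $\alpha_i$ or $2\alpha_i$, and the reflections in the walls are induced by inner automorphisms coming from $\mf s_I$. So $\mf s_I$ contains $\LL_\alpha$ for every root $\alpha$. The images of these spaces in $\mf g^d$ generate a nonzero ideal, which is $\mf g^d$. Hence a homogeneous element commuting with $\mf s_I$ vanishes. In particular $\mf z$ acts faithfully.

Let $c$ be a constant and let $X\in\LL_c$ be orthogonal to $\mf s_I$. Then $[U_i,X]$ and $[\theta U_i,X]$ are orthogonal to $\mf s_I$ and lie in $\LL_{c\pm\alpha_i}\subset\mf s_I$. They therefore vanish, so $X=0$. This proves (i).

If $X\ne0$ in (ii), then $\mf{sl}_2$-theory gives $\langle\dot\alpha,\dot\alpha_i\rangle\le0$ for all $i$. The $\dot\alpha_i$ span $\mf a^*$ and satisfy a linear relation with positive coefficients, so $\dot\alpha=0$. A lowest weight vector of weight zero is invariant. Thus $X$ commutes with $\mf s_I$, a contradiction.
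\end{proof}

The $\alpha_i$ are linearly independent, so $\LL$ is graded by the lattice $Q=\bigoplus\Z\alpha_i$. Roots and constants do not change sign on $C$, so their coefficients have a common sign. Thus in the grading by height the parts of degrees $-1,0,1$ are $\bigoplus\theta U_i$, $\LL_0$ and $\bigoplus U_i$, and $[U_i,\theta U_j]=0$ for $i\ne j$.

For $X,Y\in U_i$ let $\mu_i(X,Y)$ be the $\mf z$-component of $[X,\theta Y]$. It is characterized by
\begin{equation}\label{mu}
(\mu_i(X,Y),A)=([A,X],Y)\qquad(A\in\mf z).
\end{equation}
The other component depends only on $(X,Y)$ and $\dot\alpha_i$. The span $\mf z_i$ of the values of $\mu_i$ is the ideal of $\mf z$ orthogonal to the kernel of its action on $U_i$. Hence $\mf z=\sum\mf z_i$. If $i\neq j$ are not joined in the diagram, then $\mf s_i$ and $\mf s_j$ commute, so $\mf z_i\perp\mf z_j$.

We use these facts from Cartan's classification (\cite[Chapter X]{Hel01}).
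\begin{enumerate}
\item[(C1)] A noncompact simple real Lie algebra is determined by its restricted root system with multiplicities.
\item[(C2)] The pair $(\mf z_i,U_i)$ is $(\mf{so}(n),\R^n)$, $(\mf u(n),\C^n)$, $(\mf{sp}(n)+\mf{sp}(1),\mathbb H^n)$ or $(\mf{so}(7),\R^8)$, and $m(2\alpha_i)<m(\alpha_i)$. The automorphisms of $\mf s_i$ commuting with $\theta$ and preserving $U_i$ form the group $O(n)$, $U(n)\rtimes\Z_2$, $Sp(n)Sp(1)$ or $Spin(7)$, respectively.
\item[(C3)] If $J$ is a simple edge, then $\mf s_J=\mf{sl}(3,\mathbb F)$ with $\mathbb F=\R,\C,\mathbb H,\mathbb O$, and the multiplicity is $d=\dim\mathbb F$. We have $d\le4$ in type $A_3$ and $d\le2$ in type $D_4$.
\end{enumerate}

Fix $f\in\Omega$ with $f\neq\mathrm{id}$, so that $\alpha_{i'}\circ f=\alpha_i$.

\begin{lem}\label{local}
There are linear isometries $T_i:U_i\to U_{i'}$ and an isometric automorphism $T_{\mf z}$ of $\mf z$ such that $T_i[A,X]=[T_{\mf z}A,T_iX]$ for all $i$, $A\in\mf z$ and $X\in U_i$.
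\end{lem}

\begin{proof}
By \eqref{mu} and faithfulness, it is equivalent to find $T_i$ such that for all $i,j$
\begin{equation}\label{comp}
(\mu_{i'}(T_iX,T_iY),\,\mu_{j'}(T_jX',T_jY'))=(\mu_i(X,Y),\,\mu_j(X',Y')).
\end{equation}
This condition is empty if $i\ne j$ are not joined.

Let $J\ne I$ be connected. Call an isomorphism $\mf s_J\to\mf s_{J'}$ \emph{admissible} if it commutes with $\theta$ and maps each $U_i$ to $U_{i'}$. It is then isometric, because both metrics come from multiples of the Killing form and $|\dot\alpha_i|=|\dot\alpha_{i'}|$. So it satisfies \eqref{comp} for $i,j\in J$. Admissible isomorphisms exist if $J$ has type $A$, $B$, $C$ or $BC$. This follows from (C1), since the only nontrivial diagram automorphism, that of type $A$, is induced by $\theta$ composed with the longest Weyl group element. The types $\tilde F_4$ and $\tilde G_2$ have no symmetry, so four cases remain.

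\emph{Case 1: $r=1$.} Take an admissible $S:\mf s_0\to\mf s_1$. Let $\mf c$ be the sum of the simple ideals common to $\mf z_0$ and $\mf z_1$. In (C2) the ideals $\mf{sp}(n)$ and $\mf{sp}(1)$ are not isometric; for $n=1$ they have Dynkin indices $1$ and $2$ in $\mf{sp}(2,1)$. The two ideals of $\mf{so}(4)$ are exchanged by $O(4)$. So we can choose $S$ with $S\mf c=\mf c$. We can also assume that $S^2|_{\mf c}$ is inner. This is automatic unless $\mf c=\mf{so}(8)$, in which case we compose with a reflection in $O(8)$ if necessary.

Take $u\in\exp(\ad\mf c)$ which agrees with $S^2$ on $\mf c$, and put $T_0=S$ and $T_1=S^{-1}u$. The maps $S:\mf z_0\to\mf z_1$ and $S^{-1}u:\mf z_1\to\mf z_0$ agree on $\mf c$, so they define an isometric automorphism of $[\mf z,\mf z]$. The center of $\mf z$ is spanned by a generator $z$ of the center of $\mf z_0$ and by $Sz$. These have equal length, so exchanging them is an isometry of the center. This defines $T_{\mf z}$.

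\emph{Case 2: type $\tilde C_r$, $r\ge2$.} Number the nodes along the path, so that $i'=r-i$. Put $c=\lceil r/2\rceil$ and $J=\{0,\dots,c\}$, and take an admissible $S:\mf s_J\to\mf s_{J'}$. It preserves $\mf s_{J\cap J'}$. We claim that on $U_c$ the map $S^2$ agrees up to sign with an element of $\exp(\ad\mf z_c)$.

If $r$ is even, then $J\cap J'=\{c\}$, and the claim holds because the groups in (C2) have at most two components. If $r$ is odd, then $S^2$ is an automorphism of $\mf{sl}(3,\mathbb F)$ commuting with $\theta$ and preserving each root space. For $d=1$ it is $\pm1$ on $U_c$. For $d=2$ it is complex linear, being a square. For $d=4,8$ such automorphisms form the connected groups $Sp(1)^3/\Z_2$ and $Spin(8)$. Since $\mf z_c=\mf{so}(d)$, the claim follows.

Multiplication by $(-1)^{\text{height}}$ is an automorphism of $\LL$. So there is an automorphism $u$ of $\LL$ which commutes with $\theta$, preserves each $U_i$ and equals $S^2$ on $U_c$. Put $T_i=S$ for $i\le c$ and $T_i=S^{-1}u$ for $i\ge c$. The definitions agree for $i=c$, and every edge lies in one of the two ranges. Hence \eqref{comp} holds.

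\emph{Case 3: $r\ge2$ and all edges are simple.} All $U_i$ have the same dimension $d$. If $d=1$ then $\mu_i=0$ and there is nothing to prove.

If $d=2$, orient each $U_i$ and write $\mu_i=\omega_iz_i$, where $\omega_i$ is the area form and $z_i\in\mf z$. By (C3) all $z_i$ have the same length, and $|(z_i,z_j)|$ is the same nonzero number for all edges. If $\epsilon_i$ is the determinant of $T_i$, then \eqref{comp} reads
\begin{equation}\label{signs}
\epsilon_i\epsilon_j(z_{i'},z_{j'})=(z_i,z_j).
\end{equation}
These equations can be solved on a tree. They can also be solved on a cycle, since the product of $(z_i,z_j)$ over all edges is unchanged by the permutation.

If $d=4$, the diagram is a cycle by (C3). Each $\mf z_i$ is the sum of two ideals $\mf{sp}(1)$, acting on $U_i=\mathbb H$ from the two sides. All these ideals are isometric, and joined nodes share exactly one of them. Suppose that some node shares the same ideal with both its neighbors. Then the neighbors are joined and $r=2$. In this case $\mf z$ consists of one common ideal and one further ideal for each node. Otherwise the ideals correspond bijectively to the edges. In both cases $f$ permutes the ideals, which gives $T_{\mf z}$ and the $T_i$.

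If $d=8$, then $r=2$, $\mf z=\mf{so}(8)$ and $U_0,U_1,U_2$ are its three irreducible representations of dimension $8$. Triality permutes them arbitrarily.

\emph{Case 4: type $\tilde B_r$, $r\ge3$.} Here $f$ exchanges two end nodes $a,b$, joined to a node $c$ by simple edges, and fixes all other nodes. If $d=\dim U_c\le2$, put $T_i=\mathrm{id}$ for $i\ne a,b$ and $T_b=T_a^{-1}$, where for $d=2$ the sign of $T_a$ is chosen by \eqref{signs}. Otherwise $d=4$ and $r=3$ by (C3). Let $e$ be the fourth node. In $\mf s_{\{a,c,b\}}=\mf{sl}(4,\mathbb H)$ we have $\mf z_c\subset\mf z_a+\mf z_b$, so $\mf z_e$ is orthogonal to $\mf z_c$ as well as to $\mf z_a$ and $\mf z_b$. Hence an admissible automorphism of $\mf s_{\{a,c,b\}}$ together with $T_e=\mathrm{id}$ satisfies \eqref{comp}.
\end{proof}

\begin{lem}\label{extend}
There is an automorphism $T$ of $\LL$ which commutes with $\theta$, acts on $\I\mf a$ by $df$ and maps each $\LL_\alpha$ to $\LL_{\alpha\circ f^{-1}}$.
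\end{lem}

\begin{proof}
Define $T$ in heights $-1,0,1$ by $\theta T_i\theta$, $T_{\mf z}\oplus df$ and $T_i$. By Lemma \ref{local} and \eqref{mu} it preserves all brackets within these heights. So its graph generates a graded subalgebra $\mf d$ of $\LL\oplus\LL$ whose part in these heights is the graph itself. By Lemma \ref{gen} (i) both projections $\mf d\to\LL$ are onto. The kernel of either one is therefore a $\theta$-stable graded ideal of $\LL$ which vanishes in heights $-1,0,1$. An element of least positive height in this ideal commutes with all $\theta U_i$. By Lemma \ref{gen} (ii) the ideal is zero. Thus $\mf d$ is the graph of the required automorphism.
\end{proof}

\begin{lem}\label{descend}
We can choose $T$ in Lemma \ref{extend} so that $TZ=ZT$.
\end{lem}

\begin{proof}
The operator $\zeta=Z^{-1}TZT^{-1}$ preserves each $\LL_\alpha$ and commutes with $\ad\LL$. Since $[\LL,\LL]=\LL$, it also commutes with $Z$. So it descends to an endomorphism of $\mf g^d$ commuting with $\ad\mf g^d$. It is thus a scalar, which is real if $G$ is simple and complex if $G=L\times L$. From $\theta Z\theta=Z^{-1}$ we get $|\zeta|=1$.

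Suppose $G=L\times L$, so that $\mf g^d$ is a complex Lie algebra. If $\theta'$ exchanges the factors, then the $\LL_\alpha$ are complex subspaces. A character $\chi:Q\to U(1)$ then defines an automorphism of $\LL$ commuting with $\theta$. We compose $T$ with one for which $\chi(\pi)=\zeta^{-1}$. If $\theta'$ preserves the factors, the complex structure anticommutes with $\theta\theta'$. It defines an operator $Z_1:\LL_\alpha\to\LL_{\alpha+\pi/2}$ with $Z_1^2=-Z$. As above $Z_1^{-1}TZ_1T^{-1}$ is a scalar, and it is real because it preserves the grading. Its square is $\zeta$, so $\zeta=1$.

Suppose that $G$ is simple and $\zeta=-1$. Then $T$ induces an isomorphism from $\mf g^d$ to $\LL/(Z+1)\LL$, which is $\mf k'+\I\mf m'$ by \eqref{ends}. So $\theta$ and $\theta'$ are conjugate in $\operatorname{Aut}(\mf g)$. By the classification of involutions (\cite[Chapter VII]{Loo69}), up to an automorphism of $\mf g$ one of the following holds:
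\begin{enumerate}
\item[(a)] $\theta$ and $\theta'$ are conjugate under $G$;
\item[(b)] $\mf g=\mf{so}(4n)$, and $\mf k,\mf k'$ are nonconjugate copies of $\mf u(2n)$;
\item[(c)] $\mf g=\mf{so}(8)$, $\mf k=\mf{so}(p)+\mf{so}(8-p)$ with $p=1$ or $3$, and $\mf k'$ is its image under triality.
\end{enumerate}
In (c) the action is transitive for $p=1$. For $p=3$ the class of $\theta\theta'$ in $\operatorname{Out}(\mf g)$ has order $3$, so its fixed point algebra has rank $2$. Since $r\ge28-13-13=2$, the space $\mf a$ is a Cartan subalgebra of it. Then $W$ has type $\tilde G_2$, contrary to $f\ne\mathrm{id}$.

Since $G=K'\exp(\mf a)K$, conjugating $\theta'$ by an element of $G$ only moves the origin of $\mf a$, up to isomorphism. So in (a) and (b) we may assume that $\theta$ and $\theta'$ commute and are exchanged by an automorphism $s$ which is the identity on $\mf m\cap\mf m'$. Indeed, in (a) we take $\theta'=\theta$ and $s=\mathrm{id}$. In (b) we let $s$ be conjugation by a hyperplane reflection of $\R^{4n}$ and take $\theta'=s\theta s$. The two complex structures then differ by a sign on one complex line, and $\mf m\cap\mf m'$ annihilates this line.

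Now $\alpha(0)\in\frac\pi2\Z$ whenever $\LL_\alpha\ne0$. Using $\theta s=s\theta'$ we see that $X\mapsto e^{\I\alpha(0)}s(X)$ preserves $\LL_\alpha$ and defines an automorphism of $\LL$ commuting with $\theta$. It fixes $\I\mf a$ and anticommutes with $Z$. We compose $T$ with it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
(i) By (F2) we may assume $f\in\Omega\setminus\{\mathrm{id}\}$. By Lemma \ref{descend}, $T$ descends to $\mf g^d$. Since it commutes with $\theta$, it gives an automorphism $\tau$ of $G$ with $\tau\theta=\theta\tau$, $\tau|_{\mf a}=df$ and $\tau\mf g_\alpha=\mf g_{\alpha\circ f^{-1}}$. Put $b=f(0)$. By \eqref{sigma} we have $\tau\theta'\tau^{-1}=\theta'_b$, that is, $\tau(K')=\exp(-b)K'\exp b$. With $g(t)=\exp((1-t)b)$ define
\[
\varphi(aK)=(\exp b)\tau(a)K,\qquad \tilde\varphi(u)=g*(\tau\circ u).
\]
Then $\varphi$ normalizes the $K'$-action, $\Phi_K\circ\tilde\varphi=\varphi\circ\Phi_K$, and $\tilde\varphi(\hat y)$ is the constant path $\tau(y)+b=f(y)$. This proves (i).

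(ii) Let $\psi$ preserve $\tN_x$. We first show that it permutes the orbits. Any orbit $O$ is the set of end points of a $P$-orbit $O'$ in the normal bundle of $\tN_x$. The shape operators of all vectors in $d\psi(O')$ have the same countable spectrum. The forms $\dot\alpha/\alpha(x)$ span $\mf a^*$, so by Proposition \ref{pc} only countably many $\xi\in\mf a$ have this spectrum. By (F3) the image of $\psi(O)$ in $C$ is countable. It is also connected, so it is a point. The same applies to $\psi^{-1}$. Thus $\psi$ induces an isometry $f$ of $C$.

If the action is balanced, then $f\in\Omega$. It remains to show that if $f$ exchanges the ends of $\tilde C_r$, then $d_0=d_r$. Take an interior point $y$ of $C$. After composing with an element of $P$ we have $\psi(\hat y)=\widehat{f(y)}$. Then $\psi$ preserves the normal space $\hat{\mf a}$ and acts on it by $f$.

For a root hyperplane $h$ let $E_h$ be the sum of the $E_\alpha$ over the roots vanishing on $h$. These spaces form the curvature distributions of $\tN_y$, and $h$ is the corresponding focal hyperplane. Let $h_1\neq h_2$ run through the pairs of root hyperplanes parallel to $h$ and equidistant from it. Let $F_h\subset E_h$ be the span of the $E_h$-components of $\nabla_vw$, for sections $v$ of $E_{h_1}$ and $w$ of $E_{h_2}$. These components are tensorial, and $d\psi$ maps $E_h,F_h$ to $E_{f(h)},F_{f(h)}$.

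Let $\gamma$ be an affine function vanishing on $h$ whose linear part is a shortest one among those of the roots parallel to $h$. We claim $F_h=E_{2\gamma}$. Extending $w$ by the flow of $k_X$, we see that $\nabla_vw$ is computed by \eqref{bracket} up to the factor $\alpha(y)$. The relevant roots are $\alpha=\epsilon(\gamma-c)$ and $\beta=\epsilon'(\gamma+c)$, with $c\ne0$ and $\epsilon,\epsilon'\in\{1,2\}$. Among the functions $\beta\pm\alpha$ the only possible root vanishing on $h$ is $2\gamma$. So $F_h\subset E_{2\gamma}$. Conversely, by periodicity there is a root $\gamma-c$ with $c\ne0$. For $0\neq X\in\LL_{\gamma-c}$, $\mf{sl}_2$-theory gives $[X,\LL_{\gamma+c}]=\LL_{2\gamma}$. This proves the claim.

Hence $\dim E_h$ and $\dim F_h$ determine $m(\gamma)$ and $m(2\gamma)$. In type $\tilde C_r$ the wall $r$ is $W$-conjugate to a hyperplane parallel to the wall $0$, so the two walls have the same $|\dot\gamma|$. Since $f$ exchanges them, they also have the same $m(\gamma)$ and $m(2\gamma)$. Therefore $d_0=d_r$.
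\end{proof}

\section{The austere and weakly reflective properties}

Take a special vertex $v_0$ of $C$ as the origin. There is a reduced irreducible root system $\Delta$ such that the root hyperplanes are the sets $\{\beta=k\}$ with $\beta\in\Delta$ and $k\in\Z$ (\cite[Chapter VI, \S2]{Bou02}). Let $\beta_1,\dots,\beta_r$ be its simple roots and $\sum n_i\beta_i$ its highest root, and put $n_0=1$. We call $n_i$ the \emph{mark} of $v_i$. The marks depend only on the Coxeter diagram.

\begin{thm}\label{austere}
For $y\in C$ the following are equivalent:
\begin{enumerate}
\item[(i)] $N_y$ is an austere submanifold of $G/K$,
\item[(ii)] $N_y$ is a weakly reflective submanifold of $G/K$,
\item[(iii)] $\tN_y$ is a weakly reflective PF submanifold of $V_{\mf g}$,
\item[(iv)] $y$ is a vertex of mark $1$ or $2$, or the action is balanced and $y$ is the midpoint of two vertices of mark $1$.
\end{enumerate}
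If the action is unbalanced and $m_0=m_r$, there is exactly one more austere orbit $\tN_y$, at the midpoint of $v_0$ and $v_r$. Otherwise there is none.
\end{thm}

Let $s_y(z)=2y-z$ denote the point reflection of $\mf a$ at $y$.

\begin{lem}\label{point}
\textup{(i)} $\tN_y$ is austere if and only if $s_y$ preserves the set of root hyperplanes with their multiplicities.

\textup{(ii)} If $N_y$ is austere, then $s_y\in W\Omega$.
\end{lem}

\begin{proof}
Countably many distinct linear forms take distinct values at a generic $\xi\in\mf a$. By (F3) an orbit is therefore austere if and only if the linear forms in Proposition \ref{pc}, with multiplicities, are symmetric about $0$. The form $-\dot\alpha/\alpha(y)$ takes the value $1$ exactly at those $\xi$ with $\alpha(y+\xi)=0$. This gives (i).

For (ii) fix a family of parallel root hyperplanes, and let $\lambda$ be a shortest linear part of its roots. Say that a root has slope $k$ if its linear part is $k\lambda$. By austerity the numbers $\cot\alpha(y)$ for slope $1$ and $2\cot\alpha(y)$ for slope $2$ are, taken together, symmetric about $0$. It suffices to show that those of slope $1$ are symmetric by themselves. Indeed those of slope $2$ are then symmetric too. As $\cot$ is odd and injective modulo $\pi$, it follows that $-\alpha\circ s_y=\alpha-2\alpha(y)$ has the same multiplicity as $\alpha$.

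There is nothing to prove if no root has slope $2$, or if $y$ lies on a hyperplane of the family. Assume neither holds. By $W$-invariance the hyperplanes are equally spaced and their multiplicities have period two. After changing the sign of $\lambda$ if necessary, there is a root $\gamma$ of slope $1$ such that the hyperplanes are $\{\gamma\in\ell\Z\}$ and $t=\gamma(y)$ lies in $(0,\ell)$. Since the roots of slope $2$ are $\pi$-periodic, $\pi/2\in\ell\Z$. Put
\[
a=m(\gamma)>0,\quad b=m(2\gamma),\quad a'=m(\gamma-\ell),\quad b'=m(2\gamma-2\ell).
\]
The positive numbers in our collection are $\cot u$ with $0<u<\pi/2$ and $2\cot2u$ with $0<u<\pi/4$, where a root of slope $1$ or $2$, respectively, vanishes on $\{\gamma=t-u\}$. Call them the left values. The right values are defined in the same way by $\{\gamma=t+u\}$. Austerity says that the left and right values agree, with multiplicities.

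Since $2\cot2u<\cot u$, the largest left value is $\cot t$, with multiplicity $a$. If $a'>0$, the largest right value is $\cot(\ell-t)$, with multiplicity $a'$. Then $t=\ell/2$ and $a=a'$, and we are done.

Suppose $a'=0$. Every right value other than $2\cot(2\ell-2t)$ is at most $\cot(2\ell-t)<\cot t$. Hence
\[
2\cot(2\ell-2t)=\cot t,\qquad b'=a,
\]
and in particular $t>\ell/2$. If $\ell=\pi/2$, then $b=b'=a$, contrary to (C2). So $\ell\le\pi/4$, and $\cot(2\ell-t)$ is the second largest right value. With $q=\tan t$ we have
\[
\cot(2\ell-t)=\frac{1-2q^2}{3q}<\frac{1-q^2}{q}=2\cot2t<\cot t .
\]
Thus $2\cot2t$ is not a right value, which forces $b=0$. But then all left values other than $\cot t$ are at most $\cot(t+\ell)<\cot(2\ell-t)$. So $\cot(2\ell-t)$ is not a left value, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{austere}]
We show that each condition is equivalent to $s_y\in W\Omega$. If $s_y\in W\Omega$, Theorem \ref{real} (i) gives isometries which preserve $N_y$ and $\tN_y$ and reverse all normal vectors in $\mf a$. By homogeneity and (F3) we get (ii) and (iii). Clearly (ii) implies (i), and (i) implies $s_y\in W\Omega$ by Lemma \ref{point}.

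Suppose (iii) and let $z\in C$. A reflection with respect to the normal vector $\hat z-\hat y$ maps $\hat z$ to $\widehat{s_y(z)}$. By Theorem \ref{real} (ii) and (F1), $s_y(z)=f(z)$ for some $f\in W\Omega$. The group $W\Omega$ is countable, and $C$ is not covered by countably many proper affine subspaces. So $s_y\in W\Omega$.

It remains to locate these points. The map $s_y$ preserves the set of root hyperplanes if and only if all $k_i=2\beta_i(y)$ are integers. Put $k_0=2-\sum_{i\ge1}n_ik_i$. The barycentric coordinates of $y$ are $n_ik_i/2$. So the condition means that $y$ is a vertex of mark at most $2$ or the midpoint of two vertices of mark $1$. In the balanced case $W\Omega$ is the whole symmetry group of the set of hyperplanes, and the theorem follows.

In the unbalanced case $W\Omega=W$, and the marks are $1,2,\dots,2,1$. The stabilizer in $W$ of each vertex is a product of Weyl groups of type $C$ and contains the point reflection. The stabilizer of the midpoint $y$ of $v_0$ and $v_r$ fixes their edge, so $s_y\notin W$. Thus $s_y$ acts modulo $W$ by exchanging the ends of the diagram. It preserves the multiplicities of the hyperplanes exactly when $m_0=m_r$. Lemma \ref{point} (i) completes the proof.
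\end{proof}

\begin{example}\label{cp2}
The action of $SO(3)$ on $\C P^2$ has $m_0=m_1=1$, and the lengths $|\dot\alpha_0|,|\dot\alpha_1|$ have ratio $2$. So the inverse image of its minimal principal orbit is an austere PF hypersurface which is not weakly reflective, and hence not arid.
\end{example}

\section{The arid property}

\begin{thm}\label{arid}
For $y\in C$ the following are equivalent:
\begin{enumerate}
\item[(i)] $N_y$ is an arid submanifold of $G/K$,
\item[(ii)] $\tN_y$ is an arid PF submanifold of $V_{\mf g}$,
\item[(iii)] $y$ is the barycenter of a set of vertices of $C$ on which some subgroup of $\Omega$ acts transitively.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be the open face containing $y$. The stabilizer $\Omega_y$ permutes the vertices of $F$. Condition (iii) says that it does so transitively, or equivalently that it fixes no nonzero vector tangent to $F$.

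``(iii) $\Rightarrow$ (i)'': The vectors fixed by $W_y$ are those tangent to $F$. So each nonzero $\xi\in\mf a$ is moved by an element of $W\Omega$ fixing $y$. Now apply Theorem \ref{real} (i) and (F3).

``(i) $\Rightarrow$ (ii)'': The inverse image of any arid submanifold of $G/K$ is arid by \cite[Theorem 5.1]{Mor20}.

``(ii) $\Rightarrow$ (iii)'': Let $\xi$ be tangent to $F$ and fixed by $\Omega_y$. Let $\psi$ be an isometry which fixes $\hat y$ and preserves $\tN_y$. By Theorem \ref{real} (ii) it induces an element of $\Omega_y$, so it preserves $\tN_{y+t\xi}$ for small $t$. By (F3) some $g$ in the identity component of $P_{\hat y}$ moves $d\psi(\hat\xi)$ to a vector $\hat\eta\in\hat{\mf a}$. Then $y+t\eta\in W(y+t\xi)$ for small $t$, so $\eta\in W_y\xi=\{\xi\}$. The roots vanishing at $y$ vanish on $F$, so $g$ fixes $\hat\xi$ by \eqref{bracket}. Hence $d\psi(\hat\xi)=\hat\xi$. Since $\psi$ was arbitrary, (ii) gives $\xi=0$.
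\end{proof}

The vertices of $C$ are the isolated orbits, whose aridity is due to Taketomi \cite{Tak18}. Theorems \ref{austere} and \ref{arid} give the following table. The last column lists the sets of vertices whose barycenters are the nonisolated arid orbits.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|p{6.3cm}|}\hline
type & weakly reflective orbits & nonisolated arid orbits\\ \hline
$\tilde A_r$, $r\ge2$ & $(r+1)(r+2)/2$ & nontrivial orbits of subgroups of the dihedral group of the cycle\\ \hline
$\tilde B_r$, $r\ge3$ & $r+2$ & the two vertices of mark $1$\\ \hline
$\tilde C_r$ balanced & $r+2$ & $\{v_i,v_{r-i}\}$ with $i<r/2$\\ \hline
$\tilde C_r$ unbalanced & $r+1$ & none\\ \hline
$\tilde D_r$, $r\ge4$ & $r+7$ & two or four vertices of mark $1$ (also three if $r=4$); $\{v_i,v_{r-i}\}$ with $2\le i<r/2$\\ \hline
$\tilde E_6$ & $9$ & two or three vertices of equal mark\\ \hline
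$\tilde E_7$ & $6$ & the three pairs exchanged by $\Omega$\\ \hline
$\tilde E_8$, $\tilde F_4$, $\tilde G_2$ & $3,\ 3,\ 2$ & none\\ \hline
\end{tabular}
\end{center}

\section{Actions of cohomogeneity one}

Let $G$ be simple and let a closed connected subgroup $H$ of $G\times G$ act hyperpolarly and nontransitively on $G$. Isometries of $G$ lift to $V_{\mf g}$, so we may work up to orbit equivalence. By Kollross \cite{Kol02}, either $H$ is a product of two symmetric subgroups, or it is the graph of an automorphism, or the action has cohomogeneity one and $H=H_1\times H_2$ is of one of the following kinds.
\begin{enumerate}
\item[(A)] $(G,H_2)$ is the symmetric pair of a sphere or of a complex projective space, and the action of $H_1$ comes from the isotropy representation of an irreducible symmetric space of rank two.
\item[(B)] Up to coverings $(G,H_1,H_2)$ is in the table below.
\end{enumerate}
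The first two possibilities were treated above. In cohomogeneity one there are two singular orbits. Let $m_0+1$ and $m_1+1$ be their codimensions and $\ell$ their distance.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
$G$&$H_1$&$H_2$&$(m_0,m_1)$\\ \hline
$G_2$&$SU(3)$&$SU(3)$&$(5,5)$\\
$SO(7)$&$G_2$&$G_2$&$(6,6)$\\
$SO(7)$&$SO(3)\times SO(4)$&$G_2$&$(3,3)$\\
$G_2$&$SO(4)$&$SU(3)$&$(2,3)$\\
$SO(7)$&$U(3)$&$G_2$&$(1,5)$\\
$SO(16)$&$Spin(9)$&$SO(2)\times SO(14)$&$(6,7)$\\
$SO(4n)$&$Sp(n)Sp(1)$&$SO(2)\times SO(4n-2)$&$(2,4n-5)$\\ \hline
\end{tabular}
\end{center}

The last column is obtained as follows. In the first five rows $G/H_2$ is $S^6$ or $S^7$, and $H_1$ preserves a splitting of dimensions $1+6$, $1+7$, $4+4$, $3+4$ and $2+6$, respectively. In the sixth row the singular isotropy algebras are $\mf g_2+\R$ and $\mf{so}(6)+\R$. In the last row the singular orbits consist of the totally real planes and of the planes in a quaternionic line.

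\begin{thm}\label{cohom1}
Let $H$ be of kind \textup{(A)} or \textup{(B)}.
\begin{enumerate}
\item[(i)] The two singular $P(G,H)$-orbits are weakly reflective. Exactly one principal orbit $\tN$ is minimal. Its distance $t$ from the first singular orbit satisfies $\tan^2(\pi t/2\ell)=m_0/m_1$.
\item[(ii)] $\tN$ is austere if and only if $m_0=m_1$.
\item[(iii)] $\tN$ is weakly reflective, or equivalently arid, if and only if $m_0=m_1$, with four exceptions. These come from the isotropy representations of $SO(5)/(SO(2)\times SO(3))$, $Sp(2)$, $G_2/SO(4)$ and $G_2$ on spheres, where $\tN$ is austere but not arid. Here we omit the Hermann action of Example \ref{cp2}.
\end{enumerate}
\end{thm}

\begin{proof}
The isotropy group of a singular orbit is transitive on the normal sphere, so this orbit is weakly reflective (\cite{Pod97,Mor19}). The principal orbit at distance $t$ has nonzero principal curvatures $1/(j\ell-t)$, $j\in\Z$, with multiplicity $m_0$ for even $j$ and $m_1$ for odd $j$ (\cite{TT95}). Their regularized sum is a nonzero multiple of $m_0\cot(\pi t/2\ell)-m_1\tan(\pi t/2\ell)$. This gives (i) and (ii).

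For hypersurfaces aridity and weak reflectivity coincide. Suppose $m_0=m_1$. If some isometry exchanges the singular orbits, then $\tN$ is weakly reflective by homogeneity. In the first three rows of the table an element of the normalizer of $H_1$ exchanges them: it reverses the one dimensional summand or exchanges the two summands $\R^4$ (cf.\ \cite{Eno19}). On complex projective spaces the actions which are not of Hermann type have multiplicities $(2,2k+1)$, $(4,5)$ or $(6,9)$, so they do not occur. On a sphere, if the root system has type $A_2$, the antipodal map exchanges the singular orbits. All these isometries lift to $V_{\mf g}$. There remain the four exceptions, whose root systems are $B_2$ and $G_2$ with all multiplicities $1$ or all multiplicities $2$.

In these cases put $K=H_2$ and write $\tN=\Phi_K^{-1}(N)$. We may assume that $G/K$ is a unit sphere and that $N$ passes through $p=eK$ with unit normal $\xi$. The hypersurface $N$ has $\kappa=4$ or $6$ distinct principal curvatures. Its focal points lie at distances $t_j=(j-\frac12)\pi/\kappa$, $j\in\Z$. Let $D_j\subset T_pN$ and $\tilde D_j\subset T_{\hat0}\tN$ be the eigenspaces for $\cot t_j$ and $1/t_j$. Let $\rho$ be the orthogonal map which fixes $p$ and $\xi$ and is $-1$ on $T_pN$, and let $\tilde\rho=\Ad(\rho)$ be its lift to $V_{\mf g}$. The eigenfunctions in \cite[Theorem 3.2]{Mor20} show that $\tilde\rho=-1$ on $\tilde D_j$ and that $d\Phi_K$ maps $\tilde D_j$ isomorphically onto $D_j$.

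Let $\delta$ be the signed distance from $N$, so that $\delta\circ\Phi_K$ is the signed distance from $\tN$. On tangent vectors their third covariant derivatives are, up to sign, the covariant derivatives $\nabla B$ and $\nabla\tilde B$ of the second fundamental forms. By the chain rule, $\nabla^3(\delta\circ\Phi_K)-\Phi_K^*\nabla^3\delta$ at $\hat0$ involves only $d\delta_p$, $\nabla^2\delta_p$ and derivatives of $\Phi_K$. It is therefore a $\tilde\rho$-invariant trilinear form, and vanishes on $\sum\tilde D_j$. Hence
\[
\nabla\tilde B(\tilde D_j,\tilde D_k,\tilde D_l)\ne0\iff\nabla B(D_j,D_k,D_l)\neq0 .
\]
The $D_j$ correspond to the positive roots $\beta_j$ of $B_2$ or $G_2$, which are alternately short and long. Differentiating along Killing fields as in \eqref{bracket} shows that, for $j,k,l$ distinct modulo $\kappa$, the right side holds exactly when $\beta_j\pm\beta_k\pm\beta_l=0$ for some signs. Such a relation exists among two short roots and one long root, but not among two long roots and one short root. A reflection of $\tN$ at $\hat0$ would preserve $\nabla\tilde B$ up to sign and map $\tilde D_j$ to $\tilde D_{1-j}$. It would thus exchange short and long, which is impossible.
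\end{proof}

\section{Open problems}

Morimoto \cite[Section 6]{Mor20} observed two kinds of weakly reflective submanifolds. In the first kind the reflections lie in the identity component of the isometry group. In the second kind a single involution reverses the whole normal space. He asked whether there is an example of neither kind. A product gives one.

\begin{example}
Let $\R P^2\subset S^4$ be the Veronese surface. Then $\R P^2\times\{e\}$ is weakly reflective in $S^4\times SU(3)$, whose isometry group is the product of those of the factors. It is not of the first kind, because a generic $\xi\in\mf{su}(3)$ is not conjugate to $-\xi$. It is not of the second kind, because the only elements of the isotropy group $O(2)$ of $\R P^2$ which reverse its normal plane are the rotations of order $4$.
\end{example}

Our classification also applies to many nonsimple groups. By \cite{Kol17}, an indecomposable hyperpolar action of cohomogeneity at least two on a semisimple group is orbit equivalent to a Hermann action on a power $L^n$, with consecutive factors linked by diagonal subgroups. Concatenation of the $n$ paths identifies its $P(G,H)$-action with one treated in Sections 4 and 5. In cohomogeneity one, parts (i) and (ii) of Theorem \ref{cohom1} hold for any semisimple $G$ with the same proof. We do not settle the analogue of part (iii).

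\begin{problem}
Let $H$ act with cohomogeneity one and $m_0=m_1$ on a nonsimple compact semisimple group $G$. Decide when the austere principal $P(G,H)$-orbit is weakly reflective.
\end{problem}

\end{document}
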